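\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}

\title{Self-Enforced Job Matching without Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stable matchings can fail to exist when firms view workers as complements or when workers apply as couples. Repetition is known to restore stability if patient firms can set wages freely, but in many matching markets pay is fixed. I show that money is not needed. Suppose preferences are strict and firms can exceed their capacities at some finite cost. Then every market with patient firms has a self-enforcing matching process, with arbitrary complementarities and any number of couples. The process withstands coalitions of several firms, and capacities are exceeded only off path. If hiring is subject to hard quotas and no firm has a use for more than $k$ workers, quotas of order $k^2$ guarantee existence whatever the size of the market. This order is sharp.
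\end{abstract}

\section{Introduction}

Consider a two-sided market in which the terms of employment are set in advance, as they are for medical residents, teachers, and civil servants. Stable matchings exist in such a market when firms regard workers as substitutes and workers apply on their own (Gale and Shapley, 1962; Hatfield and Milgrom, 2005). They need not exist when a firm requires a particular combination of workers, or when two workers look for jobs together (Roth, 1984).

Liu, Wang, and Zhang (2023), henceforth LWZ, proposed a dynamic remedy for nonexistence. They let long-lived firms hire from successive cohorts of workers in the model of Kelso and Crawford (1982), and proved that a self-enforcing matching process exists when firms are patient. Their construction relies on money throughout. Firms are rewarded by pushing wages down to reservation levels, and a deviator is punished by rivals who bid its workers out of reach. Neither instrument is available when pay is fixed.

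In this paper, I show that repetition restores stability without either instrument. Firms may have any strict preferences over sets of contracts, couples may have any strict preferences over pairs of jobs, and the list of permitted contracts may be any finite set. If firms can hire beyond capacity at a finite cost, however large, then a self-enforcing matching process exists for all high discount factors (Proposition~\ref{p:exist}). No firm exceeds its capacity on path. The process is also immune to joint deviations by several firms, which the definition of LWZ does not consider.

The threat that sustains the process is \emph{labor hoarding}. After a firm deviates, its rivals temporarily employ workers whom they may not need, but who prefer them to the deviator. Hard limits on hiring weaken this threat, so I also determine how much room firms need. If no firm has a use for more than $k$ workers, quotas of $15k^2$ suffice, or $30k^2$ with couples, for any number of firms and workers. Quotas of $k^2/64$ do not suffice, even with two firms (Proposition~\ref{p:sharp}).

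These results separate the two sources of instability that LWZ treat together. Complementarities can be overcome without money, whereas arbitrary peer effects cannot (Proposition~\ref{p:scope}). They also separate restraint in poaching from wage suppression. Since the permitted contracts are arbitrary, the market can be stabilized at any wage scale that a union or regulator chooses.

Two obstacles arise in the proof. First, without money a rival can withhold only those workers who prefer it. Each firm may then be able to guarantee itself a high payoff, and these guarantees may be jointly infeasible. I show that quadratic quotas make them compatible, by combining a fixed point with an alternating-tree argument. Second, some firms cannot be given more than their guarantee. Such firms cannot be disciplined, so they must be statically stable at every history, in a market that may have no stable matching. I show that they can be set aside in groups that never have a reason to block.

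\paragraph{Related Literature.}
Static existence results with couples or complementarities restrict preferences (Klaus and Klijn, 2005; Pycia, 2012), take the market to be large (Kojima, Pathak, and Roth, 2013; Che, Kim, and Kojima, 2019), or change capacities (Nguyen and Vohra, 2018). The last approach needs no repetition and changes each capacity by at most two, but it assumes responsive hospitals and makes the changes in the matching actually used. Karmokar and Mishra (2026) instead study von Neumann--Morgenstern stable sets in job matching.

The closest papers are LWZ and Liu (2023). The latter introduced self-enforcing matching processes without transfers, under assumptions that already guarantee a static stable matching. My iterative removal of firms is modeled on his top coalition sequence. The treatment of coalitions follows Ali and Liu (2019), and the firm-specific punishments follow Fudenberg and Maskin (1986) and Abreu, Dutta, and Smith (1994).

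The alternating trees are due to Haxell (1995). The device of limiting how often each class enters the tree appears in Annamalai (2018) and Graf and Haxell (2020). With two firms, the compatibility of guarantees is essentially the monochromatic hitting set problem that Balodis et al.\ (2021) studied in connection with the Alon--Saks--Seymour problem. Pabbaraju (2026) gives matching quadratic bounds for it, and my lower bound adapts his construction. The new combinatorial result here is that a quadratic bound holds for any number of firms.

\paragraph{An Example.}
Each period, two new workers $w_1$ and $w_2$ meet two firms. Firm $f_1$ earns $6$ from hiring both, $-1$ from $w_1$ alone, and $-2$ from $w_2$ alone. Firm $f_2$ has one position, and earns $4$ from $w_1$ and $1$ from $w_2$. Both workers accept both firms, and $w_i$ prefers $f_i$. No matching is stable. If $f_1$ employs both workers, $f_2$ takes $w_2$. If $f_1$ employs one, it dismisses her. If $f_1$ employs nobody, then either $f_2$ can take $w_1$, or $f_2$ already has her and $f_1$ can take both.

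Now let a fair coin decide in each period whether $f_1$ hires both workers or $f_2$ hires $w_1$. Expected payoffs are $(3,2)$. After any deviation, each $f_i$ employs $w_i$ for two periods, with payoffs $(-1,1)$, and then the coin tosses resume. In these two periods $f_1$ hoards $w_1$ to keep her from $f_2$.

This process is self-enforcing for discount factors $\delta\ge0.9$. On path, poaching gains at most $6$ for $f_1$ and $1$ for $f_2$, and costs them $4(\delta+\delta^2)$ and $\delta+\delta^2$. During the punishment no worker is willing to move. Firm $f_1$ could save $1$ by dismissing $w_1$, but this restarts the punishment at a cost of at least $4\delta^2$.

\section{Model}

\paragraph{Players.}
A finite set $\F$ of long-lived firms has a common discount factor $\delta\in(0,1)$. In each period they meet a new finite cohort of \emph{applicants}, who stay for that period only. An applicant $w$ is a single worker or a couple. The cohort's type $\theta$ is drawn independently across periods from a distribution $\pi$ with full support on a finite set $\Theta$.

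There is a finite set $X$ of contracts. Each names one firm, one worker, and the terms of the job. For $Y\subseteq X$, write $Y_f$, $Y_C$, and $Y_w$ for the contracts in $Y$ that involve firm $f$, a firm in $C\subseteq\F$, and applicant $w$.

A \emph{bundle} for $w$ is a subset of $X_w$ with at most one contract per worker. At each $\theta$, applicant $w$ has a strict preference $\succ_w$ over bundles. A bundle is \emph{acceptable} if she weakly prefers it to each of its subsets. Firm $f$ has a real-valued stage payoff $u_f(Y,\theta)$, which depends on $Y$ only through $Y_f$ and is zero when $Y_f=\emptyset$.

\begin{assumption}\label{a:strict}
For every $f$ and $\theta$, distinct subsets of $X_f$ give $f$ distinct payoffs.
\end{assumption}

I distinguish two limits on hiring. The \emph{capacity} $k_f\ge1$ is an integer such that $u_f(Y,\theta)<0$ whenever $|Y_f|>k_f$. This is no restriction on preferences, since any $k_f\ge|X_f|$ qualifies. The \emph{quota} $q_f$ is the largest number of contracts that $f$ can sign at any cost. When a firm's preferences range over all sets of contracts, as in Hatfield and Milgrom (2005), we have $q_f=\infty$. Let $k=\max_fk_f$. Let $r=2$ if the market has couples and $r=1$ otherwise.

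\begin{assumption}\label{a:quota}
For every $f$, $q_f\ge15\,r\,k\,k_f$. In particular, $q_f=\infty$ is allowed.
\end{assumption}

\paragraph{Stage Matching.}
A stage matching is a set $m\subseteq X$ such that every $m_w$ is a bundle and $|m_f|\le q_f$ for every $f$. It is \emph{regular} if $|m_f|\le k_f$ for every $f$. Let $M^\circ(\theta)$ be the set of stage matchings in which every applicant's bundle is acceptable.

A \emph{deviation} from $m$ is a pair $(C,Y)$, where $C$ is a nonempty set of firms and $Y\subseteq X_C$ is a stage matching that lists their contracts after the deviation. Every applicant with $Y_w\ne\emptyset$ must be
\begin{itemize}
\item \emph{retained}: $Y_w=m_w\cap X_C$; or
\item \emph{recruited}: $Y_w$ is acceptable and $Y_w\succ_wm_w$; or
\item \emph{partly dismissed}: $Y_w$ is acceptable and $Y_w\subsetneq m_w\subseteq X_C$.
\end{itemize}
The last case arises only for couples. As in the core, all employers of a recruited couple belong to $C$, including one that merely keeps a partner in her assigned job. Such an employer need not gain from the deviation, but it must be willing to go along.

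\paragraph{Repeated Matching.}
In each period, $\theta$ and a public signal, uniform on $[0,1]$, are drawn. A stage matching is then recommended, and a deviation may occur. An \emph{ex ante history} lists past types, signals, and deviations. An \emph{ex post history} adds the current type and signal. The deviating firms are thus observed, as in Ali and Liu (2019).

A \emph{matching process} $\mu$ is a measurable map from ex post histories to stage matchings. For a history $h$ of either kind, $U_f(h)$ is $(1-\delta)$ times the expected discounted sum of $f$'s stage payoffs when $\mu$ is followed from $h$ on.

\paragraph{Self-Enforcing Matching Process.}
Stability is required at all histories, on and off path.

\begin{definition}\label{d:se}
A matching process $\mu$ is \emph{self-enforcing} if, at every ex post history $h$ with current type $\theta$, (i) $\mu(h)\in M^\circ(\theta)$; and (ii) no deviation $(C,Y)$ from $\mu(h)$ satisfies
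\[
(1-\delta)\,u_f(Y,\theta)+\delta\,U_f\big(h,(C,Y)\big)\ \ge\ U_f(h)\qquad\text{for all }f\in C,
\]
with at least one strict inequality.
\end{definition}

Payoffs are bounded, so the one-shot deviation principle (Blackwell, 1965) implies that no firm gains from a multi-period plan of deviations either. With single workers and $|C|=1$, Definition~\ref{d:se} is therefore the notion used by Liu (2023) and LWZ. Allowing larger coalitions makes it more demanding.

\section{Results}

\paragraph{Hoarding.}
The first step concerns what firms can guarantee against rivals who hoard. I state it abstractly, because it will be applied to groups of firms.

Take finitely many employers, applicants, and \emph{jobs}. Each job belongs to one employer and one applicant, and each applicant strictly ranks her jobs. Each employer $i$ has a positive integer $k_i\le k$. A \emph{team} for $i$ is a set of at most $k_i$ of its jobs, held by distinct applicants. A \emph{hoard} is a set of jobs that contains at most $14kk_i$ jobs of each employer $i$. A hoard \emph{blocks} a team $T$ of employer $i$ if it contains a job of another employer that some applicant in $T$ prefers to her job in $T$.

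\begin{lemma}\label{l:hoard}
For each employer $i$, let $\T_i$ be a family of teams such that no hoard blocks every team in $\T_i$. Then one team can be chosen from each $\T_i$ so that no applicant is in two of the chosen teams.
\end{lemma}

In words, whatever the employers can guarantee separately, they can obtain simultaneously.

The proof lets employers randomize over teams. Rivals can hoard every applicant whom they take with probability at least $1/(14k)$, so each employer has a team that is unlikely to lose a member. A union bound would now require quotas that grow with the number of employers. The difficulty is that a team that is rarely raided may itself raid many others. I use a fixed point to find lotteries that limit raids in both directions, and then build the disjoint teams by an alternating-tree argument.

\paragraph{Anchored Firms.}
Lemma~\ref{l:hoard} gives every firm at least its guarantee, but dynamic incentives require strictly more. The next lemma \emph{anchors} some firms to fixed contracts, and leaves a strict surplus for all the others. Firms whose payoffs are perfectly aligned, as can happen when they share a couple, are grouped into a class and punished together.

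\begin{lemma}\label{l:anchor}
Under Assumptions~\ref{a:strict} and~\ref{a:quota}, there are a set $B\subseteq\F$, a partition $\K$ of $\F\setminus B$ into classes, and regular matchings $a(\theta)\in M^\circ(\theta)$ with $a(\theta)\subseteq X_B$, such that the following hold. Here $M^a(\theta)=\{m\in M^\circ(\theta):m_B=a(\theta)\}$, and each firm's payoff has been rescaled by a positive constant.
\begin{enumerate}
\item[(i)] On the pairs $(m,\theta)$ with $m\in M^a(\theta)$, all firms in a class $K$ have the same payoff $u_K$. On these pairs, $u_K$ is not a positive multiple of $u_{K'}$ for $K'\ne K$.
\item[(ii)] If a deviation from $m\in M^a(\theta)$ by $C\subseteq B$ lowers the stage payoff of no firm in $C$, then it raises that of no firm in $C$.
\item[(iii)] For each $K$ and $\theta$, there are a number $z_K(\theta)\ge0$ and a matching $\underline m^K(\theta)\in M^a(\theta)$, in which $K$ hires nobody, with the following property. If a deviation from $\underline m^K(\theta)$ by $C\subseteq B\cup K$ lowers the stage payoff of no firm in $C$, then it gives each firm in $C\cap K$ at most $z_K(\theta)$.
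\item[(iv)] There are lotteries over the regular matchings in $M^a(\theta)$, one for each $\theta$, under which every class $K$ has expected payoff $u^*_K>\E_\pi[z_K(\theta)]$.
\end{enumerate}
\end{lemma}

To see the idea, suppose firms cannot all be given more than their guarantees. Then the teams from Lemma~\ref{l:hoard} maximize a weighted sum of the payoffs of some group of firms, each of which receives exactly its guarantee. No applicant in the group's teams would rather work elsewhere, since hoarding her as well would lower her employer's guarantee. These applicants therefore cannot be poached. A profitable deviation within the group would then raise the weighted sum, which is impossible. The group can be anchored, and the argument repeated on the remaining firms.

\paragraph{Existence.}
The main result follows.

\begin{proposition}\label{p:exist}
Under Assumptions~\ref{a:strict} and~\ref{a:quota}, there is $\underline\delta<1$ such that, for every $\delta\in(\underline\delta,1)$, there exists a self-enforcing matching process whose on-path matchings are regular. If the market has no couples, the process can be chosen so that on path no firm could raise its stage payoff by dismissing workers.
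\end{proposition}

On path, firms follow the lotteries of Lemma~\ref{l:anchor}(iv). A class that deviates hires nobody for a random length of time, while its rivals hoard. Its temptation during the punishment varies with the cohort. LWZ offset this variation through wages. I offset it through the probability that the punishment ends, which is higher after a more tempting cohort. As in LWZ, the threshold $\underline\delta$ depends on the market.

\paragraph{Sharpness.}
Assumption~\ref{a:quota} cannot be weakened by more than a constant factor.

\begin{proposition}\label{p:sharp}
Let $k\ge64$ be a multiple of $8$. There is a market with two firms, single workers, one type, capacities $k$, and quotas $k^2/64$ that satisfies Assumption~\ref{a:strict} and has no self-enforcing matching process for any $\delta$.
\end{proposition}

The smallest common quota that guarantees existence in all markets with capacities at most $k$ is therefore of order $k^2$. Three elementary examples mark the other boundaries of Proposition~\ref{p:exist}.

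\begin{proposition}\label{p:scope}
After any one of the following changes to the model, some market with two firms has no self-enforcing matching process for any $\delta$.
\begin{enumerate}
\item[(i)] Single workers may care about their colleagues. Quotas are infinite.
\item[(ii)] A firm acting alone may recruit one member of a couple while the partner keeps her job at another firm. Quotas are infinite.
\item[(iii)] Assumption~\ref{a:strict} is dropped. Capacities are $k\ge2$, and $k\le q_f<\binom{2k-2}{k-1}$.
\end{enumerate}
\end{proposition}

\appendix
\section{Appendix}

\subsection{Intermediate Results}

Let $V_1,\dots,V_n$ be disjoint, finite, nonempty sets. Let $\to$ be a relation that holds only between elements of different sets, and read $T'\to T$ as ``$T'$ raids $T$.'' Two elements are \emph{adjacent} if one raids the other. For $x\in\Delta\equiv\prod_i\Delta(V_i)$, let
\[
c(T,x)=\sum_{T':\,T'\to T}x(T').
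\]

\begin{lemma}\label{l:transversal}
Suppose that for every $x\in\Delta$ and every $i$, some $T\in V_i$ has $c(T,x)\le1/14$. Then one element can be chosen from each $V_i$ so that no two chosen elements are adjacent.
\end{lemma}

\begin{proof}
\underline{Step 1: A fixed point.} I show that some $x\in\Delta$ satisfies
\begin{align}
c(T,x)&\le1/7&&\text{whenever }x(T)>0,\label{e:one}\\
\sum_{T\in V_i}x(T)\,c(T,y)&\le1/7&&\text{for every $i$ and every }y\in\Delta.\label{e:two}
\end{align}
For $x\in\Delta$, let $A_i(x)=\{T\in V_i:c(T,x)\le1/7\}$. For any $y\in\Delta$, the hypothesis applied to $(x+y)/2$ gives $T\in V_i$ with $c(T,x)+c(T,y)\le1/7$. This $T$ lies in $A_i(x)$ and has $c(T,y)\le1/7$. By the minimax theorem, there is a lottery on $A_i(x)$ under which the expectation of $c(\cdot,y)$ is at most $1/7$ for all $y\in\Delta$.

The set $\Phi_i(x)$ of such lotteries is thus nonempty, and it is convex. The correspondence $\Phi_i$ has a closed graph, because $c$ is continuous and an element with positive probability in the limit has positive probability eventually. Kakutani's theorem gives $x\in\prod_i\Phi_i(x)$, which satisfies \eqref{e:one} and \eqref{e:two}. From now on, consider only elements with $x(T)>0$.

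\medskip\noindent
\underline{Step 2: Trees.} A \emph{partial solution} is a set of pairwise nonadjacent elements, at most one from each $V_i$. Suppose, toward a contradiction, that a partial solution of maximum size misses some set, say $V_1$.

A \emph{tree} $(I;T_1,\dots,T_t)$, where $t\ge0$, consists of a maximum partial solution $I$ that misses $V_1$ and a sequence of elements. Writing $N_s$ for the set of neighbors of $T_s$ in $I$, we require for every $s\le t$ that
\begin{enumerate}
\item[(a)] $T_s$ lies in $V_1$ or in a set $V_i$ that meets $N_1\cup\dots\cup N_{s-1}$;
\item[(b)] $T_s$ has no neighbor in $\{T_1,\dots,T_{s-1}\}\cup N_1\cup\dots\cup N_{s-1}$;
\item[(c)] no $V_i$ contains more than two of $T_1,\dots,T_s$;
\item[(d)] $N_s\ne\emptyset$.
\end{enumerate}
By (b) and (d), the sets $N_s$ are disjoint and nonempty, so there are finitely many trees. A \emph{candidate} for the tree is an element $T_{t+1}$ that satisfies (a)--(c) with $s=t+1$.

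Every tree has a candidate. To see this, let $S$ consist of the index $1$ and the indices of the sets $V_i$ that meet $\bigcup_sN_s$. Then $|S|=1+\sum_s|N_s|>t$. Let $S'$ consist of those $i\in S$ for which $V_i$ contains at most one of $T_1,\dots,T_t$. Then $|S'|\ge|S|-t/2>|S|/2$. The set $Z=\{T_1,\dots,T_t\}\cup\bigcup_sN_s$ therefore satisfies
\[
|Z|<2|S|<4|S'|.
\]
By \eqref{e:one}, the elements that raid a member of $Z$ have total $x$-weight at most $|Z|/7$. Since $Z$ has at most three members in each $V_i$, it is covered by the supports of three degenerate profiles $y\in\Delta$. By \eqref{e:two}, the elements of any one $V_i$ that are raided by a member of $Z$ thus have weight at most $3/7$. Hence the neighbors of $Z$ in $\bigcup_{i\in S'}V_i$ have weight less than $\frac47|S'|+\frac37|S'|$. This union has weight $|S'|$, so it contains an element with no neighbor in $Z$. That element is a candidate.

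\medskip\noindent
\underline{Step 3: A minimal tree.} Choose a tree whose \emph{signature} $(|N_1|,\dots,|N_t|,\infty)$ is lexicographically smallest, and call this signature $\sigma$. A candidate for this tree has no neighbor in $I$, since otherwise appending it would lower the signature.

Consider all trees $(I;T_1,\dots,T_t)$ such that $(|N_1|,\dots,|N_t|)$ is an initial segment of $\sigma$ and some candidate $T$ has no neighbor in $I$. We have just found one. Take one with $t$ as small as possible.

If $T\in V_1$, then $I\cup\{T\}$ is a larger partial solution, a contradiction. Otherwise, by (a), $T$ lies in the same $V_i$ as some $T'\in N_s$ with $s\le t$. The set $I'=(I\setminus\{T'\})\cup\{T\}$ is a maximum partial solution that misses $V_1$. By (b), passing from $I$ to $I'$ leaves $N_1,\dots,N_{s-1}$ unchanged and replaces $N_s$ by $N_s\setminus\{T'\}$. If the latter set is nonempty, $(I';T_1,\dots,T_s)$ is a tree with signature below $\sigma$. If it is empty, $T_s$ is a candidate for $(I';T_1,\dots,T_{s-1})$ with no neighbor in $I'$, contrary to the choice of $t$. Both cases are contradictions.
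\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:hoard}]
Let $V_i=\T_i$, with teams labeled by their employer. For teams of different employers, write $T'\to T$ if some applicant is in both and prefers her job in $T'$. Such teams are adjacent whenever they share an applicant. It therefore suffices to verify the hypothesis of Lemma~\ref{l:transversal}.

Fix $x$ and $i$. Give each job $e$ of an employer other than $i$ the weight $14k\sum_{T'\ni e}x(T')$. The jobs of employer $i'$ have total weight at most $14kk_{i'}$. Call an applicant \emph{contested} if her jobs have total weight at least one. For each contested applicant, keep exactly one unit of weight, starting from her best job and moving down.

The kept weights fractionally assign the contested applicants to employers, with load at most $14kk_{i'}$ on each $i'$. By Hall's theorem, each contested applicant can be given one job on which she keeps positive weight, with at most $14kk_{i'}$ jobs at each $i'$. These jobs form a hoard, so they leave some $T\in\T_i$ unblocked.

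Take any applicant in $T$. The jobs she prefers to her job in $T$ have total weight less than one. Otherwise she would be contested, all her kept weight would lie on such jobs, and the hoard would block $T$. Summing over the at most $k$ applicants in $T$ gives $14k\,c(T,x)\le k$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:anchor}}

I construct increasing sets of firms $B_j$ and increasing regular matchings $a^j(\theta)\in M^\circ(\theta)$, starting from $B_0=\emptyset$ and $a^0(\theta)=\emptyset$. The matching $a^j(\theta)$ lies in $X_{B_j}$ and gives every firm a nonnegative payoff. Let
\[
M^j(\theta)=\{m\in M^\circ(\theta):m_{B_j}=a^j(\theta)\}.
\]
If $B_j=\F$, the construction stops. Otherwise, round $j$ consists of Steps 1--3. I suppress $\theta$ when it is fixed.

\medskip\noindent
\underline{Step 1: Classes and jobs.} Put two firms outside $B_j$ in the same class if their payoffs are positive multiples of each other, as functions on $\{(m,\theta):m\in M^j(\theta)\}$. Rescale so that the firms in class $K$ have a common payoff $u_K$ there. Let $k_K=\min_{f\in K}k_f$.

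Fix $\theta$. A \emph{$j$-option} of applicant $w$ is an acceptable bundle $b$ with $b\cap X_{B_j}=a^j_w$. Replacing $a^j_w$ by $b$ in $a^j$ gives a matching in $M^j$. By Assumption~\ref{a:strict}, a firm outside $B_j$ has a nonzero payoff in that matching exactly when $b$ involves it. Hence a $j$-option involves either all firms of a class or none.

A \emph{job} of class $K$ is a $j$-option that involves $K$ and no other class. Treating the classes as employers defines teams and hoards. I identify a team with the matching in $M^j$ obtained from $a^j$ by giving its applicants their jobs. By Assumption~\ref{a:strict}, distinct teams of $K$ give $K$ distinct payoffs.

\medskip\noindent
\underline{Step 2: Guarantees.} Let
\[
g_K=\min_{\text{hoards }H}\ \max\{u_K(T):T\text{ is a team of $K$ not blocked by }H\}.
\]
The empty team is never blocked, so $g_K\ge0$. Apply Lemma~\ref{l:hoard} to the families $\{T:u_K(T)\ge g_K\}$. It gives teams $T_K$ with no common applicants and $u_K(T_K)\ge g_K$. Together they form a matching $m^*\in M^j$. This matching is regular because it gives every firm a nonnegative payoff.

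Call $T_K$ \emph{secure} if each applicant in it prefers her job to every $j$-option that does not involve $K$. Call a team \emph{available} at $m$ if each applicant $w$ in it strictly prefers her job to $m_w$.

Define $\underline m^K$ as follows. Take a hoard $H$ that attains $g_K$. Give each applicant her best job in $H$ from a class other than $K$, or $a^j_w$ if she has none. If $T_K$ is not secure, make one change. Pick an applicant in $T_K$ and a $j$-option $b$ not involving $K$ that she prefers to her job in $T_K$, and give her the better of $b$ and the bundle just assigned.

A firm $f\notin B_j$ then has at most $14rkk_f+r\le q_f$ contracts. So $\underline m^K\in M^j$, and $K$ hires nobody in it. Let $z_K$ be the highest payoff of a team of $K$ available at $\underline m^K$. An available team is not blocked by $H$, so $0\le z_K\le g_K$. If $z_K=u_K(T_K)$, then $T_K$ itself is available, because distinct teams have distinct payoffs. The change above rules this out unless $T_K$ is secure. Thus
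\begin{equation}\label{e:secure}
z_K(\theta)\le u_K(m^*(\theta),\theta),\quad\text{with equality only if $T_K(\theta)$ is secure.}
\end{equation}

\medskip\noindent
\underline{Step 3: Stopping or anchoring.} If some lotteries over the regular matchings in $M^j(\theta)$ give every class $K$ an expected payoff above $\E_\pi[z_K(\theta)]$, the construction stops. Otherwise, the separating hyperplane theorem gives weights $\lambda_K\ge0$, not all zero, such that
\[
\E_\pi\Big[\max_{m\in M^j(\theta)\text{ regular}}\ \sum_K\lambda_Ku_K(m,\theta)\Big]\ \le\ \E_\pi\Big[\sum_K\lambda_Kz_K(\theta)\Big].
\]
Since $m^*(\theta)$ is regular and $\pi$ has full support, \eqref{e:secure} implies that, for every $\theta$,
\begin{enumerate}
\item[(P1)] $m^*(\theta)$ maximizes $\sum_K\lambda_Ku_K$ over the regular matchings in $M^j(\theta)$;
\item[(P2)] $T_K(\theta)$ is secure whenever $\lambda_K>0$.
\end{enumerate}
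Let $D_j$ be the union of the classes with $\lambda_K>0$, and let $B_{j+1}=B_j\cup D_j$. Obtain $a^{j+1}(\theta)$ from $a^j(\theta)$ by giving the applicants in $T_K(\theta)$ their jobs, for every class $K\subseteq D_j$. The contracts of $B_j$ do not change.

Each $D_j$ is nonempty, so the construction stops at some round $J$. Let $B=B_J$ and $a=a^J$. Take $\K$, $\underline m^K$, and $z_K$ from round $J$, with $\K=\emptyset$ if $B=\F$. Parts (i) and (iv) hold by construction.

\medskip\noindent
\underline{Step 4: Deviations leave anchored contracts intact.} Fix $\theta$ and $m\in M^J$. Let $(C,Y)$ be a deviation from $m$ such that
\[
m_f=\emptyset\ \text{ for all }f\in C\setminus B,\qquad u_f(Y)\ge u_f(m)\ \text{ for all }f\in C.
\]
Then $m_C=a_C$. Each $f\in C$ has $u_f(Y)\ge0$, and hence $|Y_f|\le k_f$. Call $w$ \emph{moved} if $Y_w$ is neither empty nor equal to $a_w\cap X_C$. A moved applicant is recruited or partly dismissed. I claim that, for every $j\le J$,
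\begin{equation}\label{e:claim}
Y_f=a_f\ \text{ for all }f\in C\cap B_j,\quad\text{and $Y_w$ is a $j$-option for every moved $w$.}
\end{equation}
For $j=0$, this says only that moved applicants have acceptable bundles. Suppose it holds for some $j<J$, and define
\[
m'_w=\begin{cases}
Y_w&\text{if $w$ is moved,}\\
a^{j+1}_w&\text{if $w$ is not moved and }a^{j+1}_w\cap X_C\subseteq Y,\\
a^j_w&\text{otherwise.}
\end{cases}
\]
By \eqref{e:claim}, every $m'_w$ is a $j$-option, and $m'_f\subseteq Y_f$ for $f\in C$. Also, $m'_f\subseteq a_f$ for $f\notin C$. So $m'$ is a regular matching in $M^j$. Take a class $K\subseteq D_j$ from round $j$, and let $T_K$ and $m^*$ refer to that round.

\smallskip\noindent
\emph{Case a: $K$ contains a firm $f\in C$.} If an unmoved $w$ has a contract in $Y_f$, then $Y_w=a_w\cap X_C$. The second line of the definition applies to her, and that contract lies in $a^{j+1}_w$. Hence $m'_f=Y_f$, and $u_K(m')\ge u_f(a)=u_K(m^*)$.

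\smallskip\noindent
\emph{Case b: $K\cap C=\emptyset$.} Take an applicant $w$ in $T_K$, whose job is $a^{j+1}_w$, and suppose she is moved. She is not partly dismissed, since $m_w\not\subseteq X_C$. By \eqref{e:claim}, $Y_w$ is a $j$-option that does not involve $K$, so (P2) gives $a^{j+1}_w\succ_wY_w$. Also $m_w\succeq_wa^{j+1}_w$, because $m_w$ is acceptable and contains $a^{j+1}_w$. So she is not recruited either, a contradiction. Thus $w$ is unmoved, and $a^{j+1}_w\cap X_C=a^j_w\cap X_C\subseteq Y$. She keeps her job in $m'$. Hence $m'_K=a_K$ and $u_K(m')=u_K(m^*)$.

\smallskip
In both cases $u_K(m')\ge u_K(m^*)$. By (P1), equality holds for every $K\subseteq D_j$. Assumption~\ref{a:strict} then gives $m'_f=a_f$ for every $f\in D_j$. By Case a, $Y_f=a_f$ for $f\in C\cap D_j$. Moreover $m'\in M^{j+1}$, so $Y_w=m'_w$ is a $(j+1)$-option for every moved $w$. This proves \eqref{e:claim} for $j+1$.

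\medskip\noindent
\underline{Step 5: Parts (ii) and (iii).} Part (ii) follows from \eqref{e:claim} with $j=J$. For (iii), let $m=\underline m^K$ and $C\subseteq B\cup K$. For a moved applicant, $Y_w$ is a $J$-option contained in $X_C$ and different from $a_w$, so it is a job of $K$. Since $K$ hires nobody in $m$, she is recruited. Unmoved applicants have no contracts with $K$ in $Y$.

If nobody is moved, the firms in $C\cap K$ receive zero. Otherwise $K\subseteq C$, and each $f\in K$ has a contract with every moved applicant. Since $|Y_f|\le k_f$, at most $k_K$ applicants are moved. Their jobs form a team available at $\underline m^K$, which pays at most $z_K$. \qed

\subsection{Proof of Proposition~\ref{p:exist}}

Apply Lemma~\ref{l:anchor}. Every recommendation below lies in $M^a(\theta)$. Condition (i) of Definition~\ref{d:se} therefore holds, and a firm in $B$ has the same continuation payoff at every ex ante history. If $\K=\emptyset$, always recommend $a(\theta)$. This process is self-enforcing by Lemma~\ref{l:anchor}(ii). Now suppose $\K\ne\emptyset$, and write $z^*_K=\E_\pi[z_K(\theta)]\ge0$.

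\medskip\noindent
\underline{Step 1: Continuation payoffs.} Let $\mathcal U\subseteq\mathbb R^{\K}$ be the polytope of expected payoff vectors from type-dependent lotteries over $M^a(\theta)$. It contains $0$, which comes from $a(\cdot)$. Its span $L$ contains $(u_K(m,\theta))_{K\in\K}$ for every $\theta$ and $m\in M^a(\theta)$.

Project the $K$th coordinate vector orthogonally onto $L$. The projection is nonzero because $u^*_K>0$. Let $e^K$ be the unit vector in its direction. These vectors are distinct by Lemma~\ref{l:anchor}(i), so the Cauchy--Schwarz inequality gives $e^K_K>e^{K'}_K$ for $K'\ne K$.

Shrinking $u^*$ slightly toward $0$ and then perturbing it gives a point $y$ in the relative interior of $\mathcal U$ with $z^*_K<y_K<u^*_K$ for all $K$. For small $\varepsilon>0$, the points $y^K=y-\varepsilon e^K$ lie in $\mathcal U$ and satisfy
\[
z^*_K<y^K_K<u^*_K,\qquad y^K_K<y^{K'}_K\quad\text{for }K'\ne K.
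\]
Let $v^K$ be the expected payoff vector from $\underline m^K(\cdot)$, so that $v^K_K=0$. Let $p^K=\alpha v^K+(1-\alpha)y^K$. For small $\alpha>0$, there is $\gamma>0$ such that
\begin{equation}\label{e:gap}
z^*_K<p^K_K,\qquad p^K_K+\gamma\le\min\{u^*_K,\ y^K_K\},\qquad p^K_K+\gamma\le\min\{y^{K'}_K,\ p^{K'}_K\}\ \text{ for }K'\ne K.
\end{equation}
None of these objects depends on $\delta$. Finally, define
\[
\zeta_K(\theta)=z_K(\theta)+p^K_K-z^*_K>z_K(\theta),\qquad
\rho_K(\theta)=\frac{(1-\delta)\,\zeta_K(\theta)}{\delta\,\alpha\,y^K_K}.
\]
For $\delta$ close to one, $\rho_K(\theta)\in(0,1)$.

\medskip\noindent
\underline{Step 2: The process.} It starts in state (I). When nobody deviates, it runs as follows.
\begin{itemize}
\item[(I)] Match according to the lotteries of Lemma~\ref{l:anchor}(iv), and stay in (I).
\item[(II$_K$)] Match according to $\underline m^K(\theta)$. Move to (III$_K$) with probability $\rho_K(\theta)$, using the next period's public signal. Otherwise stay in (II$_K$).
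\item[(III$_K$)] Match according to lotteries with expected payoff $y^K$, and stay in (III$_K$).
\end{itemize}
A deviation by $C\subseteq B$ is ignored. In state (II$_K$), a deviation by a set $C\subseteq B\cup K$ that meets $K$ keeps the process in (II$_K$). For any other deviation, $C$ meets a class $K'$ such that the current state is not (II$_{K'}$). The process then moves to (II$_{K'}$) for the first such class in a fixed order.

The ex ante values of (I) and (III$_K$) are $u^*$ and $y^K$. The value $P$ of (II$_K$) solves
\[
P=(1-\delta)v^K+\delta P+\delta\,\E_\pi[\rho_K]\,(y^K-P).
\]
Since $\E_\pi[\zeta_K]=p^K_K=(1-\alpha)y^K_K$, we have $\delta\,\E_\pi[\rho_K]=(1-\delta)(1-\alpha)/\alpha$. Hence $P=p^K$.

\medskip\noindent
\underline{Step 3: Incentives.} Consider the three kinds of deviation.

\smallskip\noindent
\emph{Case a: $C\subseteq B$.} Only stage payoffs matter to these firms, so Lemma~\ref{l:anchor}(ii) applies.

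\smallskip\noindent
\emph{Case b: the state is (II$_K$), and $C\subseteq B\cup K$ meets $K$.} Without the deviation, a firm $f\in C\cap K$ receives
\[
\delta p^K_K+\delta\rho_K(\theta)\,(y^K_K-p^K_K)=\delta p^K_K+(1-\delta)\zeta_K(\theta).
\]
With it, $f$ receives $\delta p^K_K+(1-\delta)u_f(Y,\theta)$. Suppose no member of $C$ loses. Then $u_f(Y,\theta)\ge\zeta_K(\theta)>z_K(\theta)\ge0$ for every $f\in C\cap K$, and no firm in $C\cap B$ has a lower stage payoff. This contradicts Lemma~\ref{l:anchor}(iii).

\smallskip\noindent
\emph{Case c: the deviation leads to (II$_{K'}$) from another state.} Without the deviation, the next state would not be (II$_{K'}$). By \eqref{e:gap}, a firm in $C\cap K'$ loses at least $\delta\gamma$ in continuation payoff. It gains at most $2(1-\delta)\max_{f,Y,\theta}|u_f(Y,\theta)|$ in the current period. For $\delta$ close to one, it is strictly worse off.

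\smallskip
The process is therefore self-enforcing, and its on-path matchings are regular.

Finally, suppose there are no couples. Before Step 1, let every firm outside $B$ keep only its best subset of contracts in each matching used in Lemma~\ref{l:anchor}(iv). The matchings remain regular and in $M^a(\theta)$, and no firm's payoff falls. A firm in $B$ does not gain from dismissals, by Lemma~\ref{l:anchor}(ii). This gives the last statement. \qed

\subsection{Proofs of Propositions~\ref{p:sharp} and~\ref{p:scope}}

Each example has one type and two firms, $1$ and $2$. Each firm has a family of \emph{productive} sets of contracts. Unless stated otherwise, these pay distinct amounts in $[1,3/2]$, and all other nonempty sets pay distinct negative amounts.

\begin{lemma}\label{l:impossible}
Let $\mu$ be self-enforcing. If firm $f$ can deviate alone to a productive set from every matching that $\mu$ recommends, then $U_f\ge1$ at every history. If both firms can do so, some matching in $M^\circ$ makes both productive.
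\end{lemma}

\begin{proof}
Let $\underline U$ be the infimum of $U_f$ over ex ante histories. At every ex post history, $U_f\ge(1-\delta)+\delta\underline U$. Taking expectations gives $\underline U\ge(1-\delta)+\delta\underline U$, so $\underline U\ge1$, and the first claim follows. If no matching in $M^\circ$ makes both firms productive, then $U_1+U_2\le3/2$, which proves the second.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:sharp}]
The set system below adapts the construction of Pabbaraju (2026). Let $n=k/8$. Given orderings $\sigma_1,\dots,\sigma_n$ of $\{1,\dots,2n\}$ and an $n$-element subset $S$, let $t_j(S)$ be the position in $\sigma_j$ of the first element of $S$. The orderings can be chosen so that
\begin{equation}\label{e:orders}
\sum_{j=1}^nt_j(S)\le7n\qquad\text{for every such }S.
\end{equation}
Indeed, draw them independently and uniformly. For fixed $S$, we have $\Pr[t_j(S)>\ell]\le2^{-\ell}$ for every integer $\ell\ge0$. The sum is thus stochastically dominated by the number of fair coin tosses needed to see $n$ heads. By Hoeffding's inequality, $7n$ tosses produce fewer than $n$ heads with probability at most $e^{-25n/14}<4^{-n}$. There are at most $4^n$ sets $S$, so \eqref{e:orders} holds with positive probability.

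The workers form $2n$ pools $P_1,\dots,P_n,Q_1,\dots,Q_n$, each a copy of $\{1,\dots,2n\}$. Each worker has one contract with each firm and finds both acceptable. Workers in the pools $P_i$ prefer firm 2, and workers in the pools $Q_j$ prefer firm 1. With $S$ and $S'$ ranging over $n$-element subsets, the productive sets are as follows.
\begin{itemize}
\item Firm 1 has one for each pair $(i,S)$. It consists of the copy of $S$ in $P_i$ and, for every $j$, the first $t_j(S)$ workers of $Q_j$ in the order $\sigma_i$.
\item Firm 2 has one for each pair $(j,S')$. It consists of the copy of $S'$ in $Q_j$ and, for every $i$, the first $t_i(S')$ workers of $P_i$ in the order $\sigma_j$.
\end{itemize}
By \eqref{e:orders}, each has at most $8n=k$ workers.

The two firms cannot both be productive. If $t_j(S)\ge t_i(S')$, then firm 1's set $(i,S)$ contains the worker of $Q_j$ in position $t_i(S')$ of $\sigma_i$, and she belongs to $S'$. Otherwise firm 2's set $(j,S')$ contains the worker of $P_i$ in position $t_j(S)$ of $\sigma_j$, and she belongs to $S$.

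Yet each firm can always deviate to a productive set. Firm 2 employs at most $k^2/64=n^2$ workers, so some pool $P_i$ contains a set $S$ of $n$ workers whom it does not employ. Firm 1 can retain or recruit these workers, and it is the first choice of everyone else in its set $(i,S)$. The argument for firm 2 is symmetric. Lemma~\ref{l:impossible} now rules out a self-enforcing process.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:scope}]
(i) Four workers occupy the cells of a $2\times2$ grid. Rows are productive for firm 1, and columns for firm 2. Worker $(i,j)$ accepts only firm 1 with exactly row $i$, or firm 2 with exactly column $j$. She prefers the former if and only if $i=j$. A matching acceptable to all workers is empty, one row, or one column, so the firms are never both productive. From row $i$, firm 2 can recruit column $j\ne i$. From column $j$, firm 1 can recruit row $j$. Either firm can recruit from the empty matching, and a productive firm can retain its workers. Lemma~\ref{l:impossible} applies.

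\medskip\noindent
(ii) Place a couple in each cell of the grid. Its first member can sign $x_{ij}$ with firm 1 or $y_{ij}$ with firm 2. Its second member can sign $y'_{ij}$ with firm 2 if $i=j$, and $x'_{ij}$ with firm 1 if $i\ne j$. Omitting subscripts, preferences are
\[
\{x,y'\}\succ\{x\}\succ\{y\}\succ\emptyset\ \text{ if }i=j,\qquad
\{y,x'\}\succ\{y\}\succ\{x\}\succ\emptyset\ \text{ if }i\ne j,
\]
and all other bundles are worse than $\emptyset$. Firm 1's productive sets are the rows $\{x_{i1},x_{i2}\}$ and $\{x'_{12},x'_{21}\}$. Firm 2's are the columns $\{y_{1j},y_{2j}\}$ and $\{y'_{11},y'_{22}\}$.

No matching in $M^\circ$ makes both firms productive. A row and a column need a common worker. If firm 1 holds $\{x'_{12},x'_{21}\}$, then firm 2 holds $y_{12}$ and $y_{21}$ and is unproductive, and the remaining case is symmetric.

From any matching in $M^\circ$, firm 1 can become productive. If both off-diagonal couples hold their contract $y$, it can obtain $\{x'_{12},x'_{21}\}$ under the changed rule. Otherwise some couple $(i,j)$ with $i\ne j$ holds $\{x_{ij}\}$ or $\emptyset$, and firm 1 can obtain row $i$. Firm 2 is symmetric, so Lemma~\ref{l:impossible} applies.

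\medskip\noindent
(iii) A set $G$ of $2k-2$ workers prefer firm 1. For each $S\subseteq G$ with $|S|=k-1$, a further worker $w_S$ prefers firm 2. All workers accept both firms. The productive sets are $S\cup\{w_S\}$ for firm 1 and $(G\setminus S)\cup\{w_S\}$ for firm 2, and each pays exactly $1$. Every productive set of firm 1 meets every productive set of firm 2.

Firm 2's quota is too small to hold every $w_S$, so firm 1 can always deviate to a productive set. In a self-enforcing process, Lemma~\ref{l:impossible} gives $U_1\ge1$ at every history. Since $1$ is its highest stage payoff, firm 1 holds some $S\cup\{w_S\}$ in every recommended matching. Firm 2 can then deviate to $(G\setminus S)\cup\{w_S\}$, which contradicts Lemma~\ref{l:impossible}.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., P. K. Dutta, and L. Smith (1994). The folk theorem for repeated games: A NEU condition. \emph{Econometrica} 62.

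Ali, S. N., and C. Liu (2019). Coalitions in repeated games. arXiv:1906.00280.

Annamalai, C. (2018). Finding perfect matchings in bipartite hypergraphs. \emph{Combinatorica} 38.

Balodis, K., S. Ben-David, M. G\"o\"os, S. Jain, and R. Kothari (2021). Unambiguous DNFs and Alon--Saks--Seymour. \emph{Proceedings of FOCS 2021}.

Blackwell, D. (1965). Discounted dynamic programming. \emph{Annals of Mathematical Statistics} 36.

Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87.

Fudenberg, D., and E. Maskin (1986). The folk theorem in repeated games with discounting or with incomplete information. \emph{Econometrica} 54.

Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.

Graf, A., and P. Haxell (2020). Finding independent transversals efficiently. \emph{Combinatorics, Probability and Computing} 29.

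Hatfield, J. W., and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.

Haxell, P. E. (1995). A condition for matchability in hypergraphs. \emph{Graphs and Combinatorics} 11.

Karmokar, M., and D. Mishra (2026). von Neumann--Morgenstern stable sets in job matching problems. arXiv:2611.00708.

Kelso, A. S., and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50.

Klaus, B., and F. Klijn (2005). Stable matchings and preferences of couples. \emph{Journal of Economic Theory} 121.

Kojima, F., P. A. Pathak, and A. E. Roth (2013). Matching with couples: Stability and incentives in large markets. \emph{Quarterly Journal of Economics} 128.

Liu, C. (2023). Stability in repeated matching markets. \emph{Theoretical Economics} 18.

Liu, C., Z. Wang, and H. Zhang (2023). Self-enforced job matching. arXiv:2308.13899, version of August 2023.

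Nguyen, T., and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108.

Pabbaraju, C. (2026). Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533.

Pycia, M. (2012). Stability and preference alignment in matching and coalition formation. \emph{Econometrica} 80.

Roth, A. E. (1984). The evolution of the labor market for medical interns and residents: A case study in game theory. \emph{Journal of Political Economy} 92.
\par}

\end{document}
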